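\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[H\"older continuous Bernoulli convolutions]{Every Garsia parameter in $(1,2)$ gives a H\"older continuous Bernoulli convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{28A80, 11R06, 42A85}
\keywords{Bernoulli convolution, Garsia number, self-affine tile}

\begin{abstract}
Let $\lambda\in(1,2)$ be a Garsia number. For $\lambda\leq\sqrt2$, Yu proved that the Bernoulli convolution $\mu_\lambda$ has a H\"older continuous density, using Shmerkin's theorem on $L^q$ dimensions and the Fourier decay theorem of Dai, Feng and Wang. We give a short, self-contained proof which needs neither of these results and works for every Garsia number in $(1,2)$.
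\end{abstract}

\maketitle

\section{Introduction}

Fix $\lambda\in(1,2]$ and choose the signs in the series
\[
\sum_{i\geq0}\pm\lambda^{-i}
\]
by independent tosses of a fair coin. The law $\mu_\lambda$ of this sum is called a Bernoulli convolution. One would like to know when $\mu_\lambda$ has a density, and how smooth the density is. The following results are the most relevant here.

\subsection*{Absolute continuity}
\begin{itemize}
\item \cite{Garsia}: The density exists and is bounded when $\lambda$ is a Garsia number, that is, an algebraic integer of Mahler measure $2$.
\item \cite{DFW}: For the same parameters, the Fourier transform $\hat\mu_\lambda$ has power decay. See \cite{Streck} for a generalization.
\item \cite{Varju}, \cite{Kittle}: The density exists for further explicit families of algebraic parameters.
\end{itemize}

\subsection*{Continuity}
\begin{itemize}
\item \cite{Yu}: The density is H\"older continuous for Garsia numbers in $(1,\sqrt2]$.
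\item \cite{KK}: There is a continuous density when $\lambda$ is algebraic and close enough to $1$ in terms of its degree and Mahler measure.
\end{itemize}

\subsection*{Generic results}
\cite{Solomyak}, \cite{ShD}, \cite{Sh}: Outside a set of parameters of Hausdorff dimension zero, $\mu_\lambda$ has a density which lies in $L^p$ for all finite $p$, and which is continuous if $\lambda<\sqrt2$.

\medskip

The aim of this paper is an elementary proof of Yu's main theorem \cite[Theorem 1.1]{Yu}. The restriction $\lambda\leq\sqrt2$ plays no role in the argument, so we obtain a stronger statement.

\begin{thm}\label{thm: Garsia}
For every Garsia number $\lambda\in(1,2)$ there is a $\beta>0$ such that $\mu_\lambda$ is absolutely continuous with a $\beta$-H\"older continuous density on $\R$.
\end{thm}

As far as we know, continuity is new for $\lambda>\sqrt2$. One such parameter is the real root $1.769\ldots$ of $x^3-2x-2$; see \cite{Hare} for more on Garsia numbers. The value $\lambda=2$ has to be excluded, because $\mu_2$ is uniform on $[-2,2]$.

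Yu's proof rests on the power decay theorem of \cite{DFW} and on Shmerkin's regularity theorem \cite{Sh}, which in turn depends on an inverse theorem from additive combinatorics. Our proof uses neither, and it involves no Fourier analysis. It has two steps. First, $\mu_\lambda$ is a projection of Lebesgue measure on a self-affine set with nonempty interior. This implies that a translation by $t$ changes the mass of any Borel set by $O(|t|^s)$, for some $s>0$. Second, the average density over an interval of length about $2^{-n}$ is a fixed multiple of the mass of a certain Borel set. Moving the interval by its own length moves that set by only about $(\lambda/2)^n$, so the average hardly changes.

Yu also proved a conditional statement for other algebraic parameters \cite[Theorem 1.2]{Yu}. For completeness we include a shortened version of his proof. This part still relies on Shmerkin's theorem, and it is not used for Theorem \ref{thm: Garsia}. We write $X\ll Y$ when $|X|\leq CY$ for a constant $C$ depending only on the measure and the exponents under discussion.

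\begin{thm}[Yu]\label{thm: conditional}
Suppose that $\lambda\in(1,\sqrt2]$ is algebraic, that no nonzero polynomial with coefficients in $\{-1,0,1\}$ vanishes at $\lambda$, and that $\hat\mu_\lambda(\xi)\ll|\xi|^{-\sigma}$ for some $\sigma>0$. Then $\mu_\lambda$ has a H\"older continuous density.
\end{thm}

\begin{rem}
The ingredients of the proof of Theorem \ref{thm: Garsia} are classical, and our contribution is to combine them. Lemma \ref{lma: Garsia} goes back to \cite{Garsia}. Lifting $\mu_\lambda$ to a self-affine measure by means of the conjugates of $\lambda$ is a known device; see \cite{BK} and especially \cite{Streck}, where the lift is shown to be absolutely continuous for Garsia numbers. Lemma \ref{lma: tile} is standard in the theory of self-affine tiles \cite{Bandt}, \cite{LW}, and Lemma \ref{lma: shift} quantifies the usual argument that the boundary of such a tile is null. The passage from averages to H\"older continuity is the argument of Campanato and Meyers \cite{Campanato}, \cite{Meyers}. The general idea of pairing a well spread factor with a slightly smooth one appears in \cite{ShD} and \cite{Yu}. We prove everything that Theorem \ref{thm: Garsia} requires.
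\end{rem}

\section{Preliminaries}

\subsection{Garsia numbers}

\begin{defn}
An algebraic integer $\lambda\in(1,2]$ with conjugates $\lambda_1=\lambda,\lambda_2,\dots,\lambda_d$ is a Garsia number if $\prod_i\max\{1,|\lambda_i|\}=2$.
\end{defn}

Fix a Garsia number $\lambda<2$. It is convenient to use the digits $0,1$. Let $\mu$ be the law of $\sum_{j\geq1}\epsilon_j\lambda^{-j}$, where the $\epsilon_j$ are independent and uniform in $\{0,1\}$. Since $\mu_\lambda$ is the image of $\mu$ under $x\mapsto2\lambda x-\lambda/(\lambda-1)$, it is enough to prove Theorem \ref{thm: Garsia} for $\mu$. For $n\geq0$ put
\[
D_n=\Big\{\sum_{j=0}^{n-1}\epsilon_j\lambda^j:\ \epsilon_j\in\{0,1\}\Big\}.
\]

\begin{lma}\label{lma: Garsia}
The following statements hold.
\begin{enumerate}
\item[(i)] $|\lambda_i|>1$ for all $i$, and $\lambda_1\cdots\lambda_d=\pm2$.
\item[(ii)] The $2^n$ sums defining $D_n$ represent each class of $\Z[\lambda]/\lambda^n\Z[\lambda]$ exactly once.
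\item[(iii)] Distinct points of $D_n$ are at least $c(\lambda/2)^n$ apart, where $c=\prod_{i\geq2}(|\lambda_i|-1)$.
\end{enumerate}
\end{lma}

\begin{proof}
(i) Suppose that exactly $k$ conjugates have modulus greater than $1$. Their product is real, so it equals $\pm2$. Every other set of $k$ conjugates has a product of smaller modulus. Hence the Galois group preserves this set, and transitivity gives $k=d$.

(ii) The minimal polynomial $P$ of $\lambda$ has $P(0)=\pm2$, so $\Z[\lambda]/(\lambda)\cong\Z[x]/(P,x)\cong\Z/2\Z$. Thus each element of $\Z[\lambda]$ is uniquely of the form $\epsilon+\lambda z$ with $\epsilon\in\{0,1\}$ and $z\in\Z[\lambda]$. Apply this $n$ times.

(iii) The difference of two distinct points is $Q(\lambda)\neq0$, where $Q$ has degree less than $n$ and coefficients in $\{-1,0,1\}$. Its norm is a nonzero integer, so
\[
1\leq\prod_{i=1}^d|Q(\lambda_i)|\leq|Q(\lambda)|\prod_{i=2}^d\frac{|\lambda_i|^n}{|\lambda_i|-1}=\frac{|Q(\lambda)|}{c}\Big(\frac2\lambda\Big)^n.\qedhere
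\]
\end{proof}

\subsection{A self-affine tile}

The linear map $\pi:\R^d\to\R$ given by $\pi(x)=\sum_{i=1}^dx_i\lambda^{i-1}$ identifies $\Z^d$ with $\Z[\lambda]$. Let $A$ be the integer matrix of multiplication by $\lambda$, and let $v=(1,0,\dots,0)$. Thus $\pi A=\lambda\pi$ and $\pi(v)=1$. The eigenvalues of $A$ are the $\lambda_i$, so $|\det A|=2$ and $\|A^{-n}\|\to0$ exponentially. Define the compact set
\[
T=\Big\{\sum_{j\geq1}\epsilon_jA^{-j}v:\ \epsilon_j\in\{0,1\}\Big\}.
\]
Let $E_n\subset\Z^d$ be the set that $\pi$ identifies with $D_n$. Splitting off the first $n$ digits gives
\begin{equation}\label{pieces}
T=\bigcup_{a\in E_n}A^{-n}(T+a).\tag{pieces}
\end{equation}

\begin{lma}\label{lma: tile}
The set $T$ has nonempty interior, and $\mu$ is the image under $\pi$ of the normalized Lebesgue measure on $T$.
\end{lma}

\begin{proof}
Lemma \ref{lma: Garsia}(ii) gives $\Z^d=E_n+A^n\Z^d$. Since $A^{-n}E_n\subset T$, the closed set $T+\Z^d$ contains $A^{-n}\Z^d$ for every $n$. It is therefore dense, and so equal to $\R^d$. By Baire's theorem, $T$ has nonempty interior.

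The $2^n$ sets in \eqref{pieces} each have volume $2^{-n}\vol(T)$, so their pairwise intersections are null. Hence a uniform random point $Y$ of $T$ has the same law as $A^{-n}(Y+a)$, where $a$ is uniform in $E_n$ and independent of $Y$. It follows that $\pi(Y)$ has the same law as $\lambda^{-n}\pi(Y)+\sum_{j=1}^n\epsilon_j\lambda^{-j}$. Let $n\to\infty$.
\end{proof}

\subsection{Shmerkin's theorem}

This subsection is needed only for Theorem \ref{thm: conditional}. The next statement is a special case of \cite[Theorem 6.2]{Sh}. The exponential separation assumed there holds for algebraic systems without exact overlaps, by \cite{H14}.

\begin{thm}[Shmerkin]\label{thm: Shmerkin}
Let $\rho\in(0,1)$ and $b_1,\dots,b_N\in\R$ be algebraic, with $N\rho\geq1$. Assume that for every $n$ the $N^n$ sums $\sum_{j=0}^{n-1}b_{i_j}\rho^j$ are distinct. Let $\nu$ be the law of $\sum_{j\geq0}b_{i_j}\rho^j$, with independent uniform indices $i_j$. Then, for each $\alpha\in(0,1)$, all intervals $I$ satisfy $\nu(I)\ll|I|^\alpha$.
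\end{thm}

Such a measure has finite $\alpha$-energy for all $\alpha\in(0,1)$. With $\hat\nu(\xi)=\int e^{-2\pi ix\xi}\,d\nu(x)$, the energy formula \cite[Theorem 3.10]{Mattila} then gives
\begin{equation}\label{energy}
\int|\xi|^{-\delta}|\hat\nu(\xi)|^2\,d\xi<\infty\qquad\text{for all }\delta\in(0,1).\tag{energy}
\end{equation}

\section{Proofs of the results}

We first bound the effect of a translation on $\mu$. The point is that the bound is uniform over all Borel sets.

\begin{lma}\label{lma: shift}
There are $r,s>0$ such that, for all Borel sets $B\subset\R$ and all $t\in\R$,
\[
|\mu(B+t)-\mu(B)|\leq(|t|/r)^s.
\]
\end{lma}

\begin{proof}
For $y\in\R^d$ let
\[
\omega(y)=\frac{\vol((T+y)\setminus T)}{\vol(T)}\in[0,1].
\]
By Lemma \ref{lma: tile}, $T$ contains a closed ball, say of radius $2r$. Choose $m\geq1$ so that the pieces $T_a=A^{-m}(T+a)$, $a\in E_m$, have diameter at most $r$. Let $|y|\leq r$. A piece containing the centre of the ball stays inside $T$ when translated by $y$. For each of the other $2^m-1$ pieces,
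\[
\vol((T_a+y)\setminus T)\leq\vol((T_a+y)\setminus T_a)=2^{-m}\vol(T)\,\omega(A^my).
\]
Summing over the pieces, we get
\[
\omega(y)\leq(1-2^{-m})\,\omega(A^my)\qquad\text{whenever }|y|\leq r.
\]
Let $K=\|A^m\|>1$ be the operator norm, and define $s>0$ by $K^{-s}=1-2^{-m}$. Given any $y\neq0$, let $k\geq0$ be the least integer with $K^k|y|>r$. The last inequality can be applied $k$ times, so
\[
\omega(y)\leq K^{-ks}\leq(|y|/r)^s.
\]
By Lemma \ref{lma: tile} again,
\[
\mu(B+t)-\mu(B)=\frac{\vol((T-tv)\cap\pi^{-1}B)-\vol(T\cap\pi^{-1}B)}{\vol(T)}\leq\omega(-tv)\leq(|t|/r)^s.
\]
Replacing $(B,t)$ by $(B+t,-t)$ gives the bound in the other direction.
\end{proof}

Garsia's separation now turns this into a pointwise statement.

\begin{proof}[Proof of Theorem \ref{thm: Garsia}]
For $n\geq0$ put $h_n=c2^{-n}$ and consider the averages
\[
f_n(x)=\frac{\mu([x,x+h_n))}{h_n}.
\]
Conditioning on the first $n$ digits shows that $\mu(B)=2^{-n}\sum_{a\in D_n}\mu(\lambda^nB-a)$ for every Borel set $B$. By Lemma \ref{lma: Garsia}(iii), the intervals $[0,\lambda^nh_n)-a$, $a\in D_n$, are pairwise disjoint. Let $U_n$ be their union. Taking $B=[x,x+h_n)$, we obtain
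\begin{equation}\label{average}
f_n(x)=c^{-1}\mu(U_n+\lambda^nx).\tag{average}
\end{equation}
Put $\beta=s(1-\log_2\lambda)$, which is positive because $\lambda<2$. By \eqref{average} and Lemma \ref{lma: shift}, for all $x\in\R$ and $|t|\leq h_n$,
\begin{equation}\label{increment}
|f_n(x+t)-f_n(x)|\ll(\lambda^nh_n)^s\ll2^{-\beta n}.\tag{increment}
\end{equation}

For $n\geq1$ we have $f_{n-1}(x)=\frac12\big(f_n(x)+f_n(x+h_n)\big)$, so \eqref{increment} gives $\sup|f_n-f_{n-1}|\ll2^{-\beta n}$. Hence $f_n$ converges uniformly to a function $f$, and $\sup|f-f_n|\ll2^{-\beta n}$. The measure $f_n(x)\,dx$ is the convolution of $\mu$ with the uniform distribution on $(-h_n,0]$, so it tends weakly to $\mu$. Thus $f$ is a density for $\mu$.

Finally, if $h_{n+1}<|t|\leq h_n$, then
\[
|f(x+t)-f(x)|\leq2\sup|f-f_n|+|f_n(x+t)-f_n(x)|\ll2^{-\beta n}\ll|t|^\beta.
\]
The bound $|f(x+t)-f(x)|\ll|t|^\beta$ also holds for $|t|>h_0$, since $0\leq f\leq1/c$ by \eqref{average}.
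\end{proof}

For the conditional statement we keep Yu's splitting of the digits into residue classes. A single pointwise inequality replaces his ``virtual decay'' and the dyadic decomposition of frequencies.

\begin{proof}[Proof of Theorem \ref{thm: conditional}]
Theorem \ref{thm: Garsia} covers $\lambda=\sqrt2$. For $\lambda<\sqrt2$, choose an odd integer $k=2q+1$ with $\lambda^k\leq2^q$. For $l\in\Z/k\Z$, let $\nu_l$ be the law of $\sum\pm\lambda^{-i}$, summed over the $i\geq0$ that are congruent to one of $l+1,\dots,l+q$ modulo $k$. Theorem \ref{thm: Shmerkin} applies to $\nu_l$ with $\rho=\lambda^{-k}$ and $N=2^q$, the sums being distinct by the hypothesis on polynomials.

Each $i$ is used by exactly $q$ of the measures $\nu_l$, so $\prod_l\hat\nu_l=\hat\mu_\lambda^{\,q}$. By the inequality of arithmetic and geometric means,
\[
|\hat\mu_\lambda(\xi)|=|\hat\mu_\lambda(\xi)|^{1/k}\prod_l|\hat\nu_l(\xi)|^{2/k}\ll|\xi|^{-\sigma/k}\sum_l|\hat\nu_l(\xi)|^2.
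\]
We may assume that $\sigma\leq1$. For $0<\beta<\sigma/k$, \eqref{energy} yields $\int|\xi|^\beta|\hat\mu_\lambda(\xi)|\,d\xi<\infty$. In particular $\hat\mu_\lambda\in L^1$. Fourier inversion and the bound $|e^{iu}-1|\leq2|u|^\beta$ show that $\mu_\lambda$ has a $\beta$-H\"older continuous density.
\end{proof}

\section{Questions}

We have made no attempt to optimize the exponent in Theorem \ref{thm: Garsia}.

\begin{ques}
Given a Garsia number $\lambda\in(1,2)$, what is the best H\"older exponent of the density of $\mu_\lambda$?
\end{ques}

The end of the support gives an upper bound. A $\beta$-H\"older density of $\mu$ vanishes at $0$, while $\mu([0,\lambda^{-n}/(\lambda-1)])\geq2^{-n}$. Hence $2^{-n}\ll\lambda^{-n(1+\beta)}$, which forces $\lambda^{1+\beta}\leq2$. In particular, the density is not Lipschitz when $\lambda>\sqrt2$. Yu \cite{Yu} asked whether it is Lipschitz for Garsia numbers $\lambda\leq\sqrt2$, and our argument does not decide this.

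\begin{thebibliography}{99}

\bibitem{Bandt} C. Bandt, \emph{Self-similar sets 5. Integer matrices and fractal tilings of $\R^n$}, Proc. Amer. Math. Soc. \textbf{112} (1991), 549--562.

\bibitem{BK} A. Batsis and T. Kempton, \emph{Towards absolutely continuous Bernoulli convolutions}, arXiv:2110.09072.

\bibitem{Campanato} S. Campanato, \emph{Propriet\`a di h\"olderianit\`a di alcune classi di funzioni}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963), 175--188.

\bibitem{DFW} X.-R. Dai, D.-J. Feng and Y. Wang, \emph{Refinable functions with non-integer dilations}, J. Funct. Anal. \textbf{250} (2007), 1--20.

\bibitem{Garsia} A. M. Garsia, \emph{Arithmetic properties of Bernoulli convolutions}, Trans. Amer. Math. Soc. \textbf{102} (1962), 409--432.

\bibitem{Hare} K. G. Hare and M. Panju, \emph{Some comments on Garsia numbers}, Math. Comp. \textbf{82} (2013), 1197--1221.

\bibitem{H14} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. (2) \textbf{180} (2014), 773--822.

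\bibitem{Kittle} S. Kittle, \emph{Absolute continuity of self similar measures}, arXiv:2103.12684.

\bibitem{KK} S. Kittle and C. Kogler, \emph{On $L^p$ density of self-similar measures and Bernoulli convolutions}, arXiv:2611.17277.

\bibitem{LW} J. C. Lagarias and Y. Wang, \emph{Self-affine tiles in $\R^n$}, Adv. Math. \textbf{121} (1996), 21--49.

\bibitem{Mattila} P. Mattila, \emph{Fourier analysis and Hausdorff dimension}, Cambridge University Press, 2015.

\bibitem{Meyers} N. G. Meyers, \emph{Mean oscillation over cubes and H\"older continuity}, Proc. Amer. Math. Soc. \textbf{15} (1964), 717--721.

\bibitem{ShD} P. Shmerkin, \emph{On the exceptional set for absolute continuity of Bernoulli convolutions}, Geom. Funct. Anal. \textbf{24} (2014), 946--958.

\bibitem{Sh} P. Shmerkin, \emph{On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions}, Ann. of Math. (2) \textbf{189} (2019), 319--391.

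\bibitem{Solomyak} B. Solomyak, \emph{On the random series $\sum\pm\lambda^n$ (an Erd\H{o}s problem)}, Ann. of Math. (2) \textbf{142} (1995), 611--625.

\bibitem{Streck} L. Streck, \emph{On absolute continuity and maximal Garsia entropy for self-similar measures with algebraic contraction ratio}, arXiv:2303.07785.

\bibitem{Varju} P. P. Varj\'u, \emph{Absolute continuity of Bernoulli convolutions for algebraic parameters}, J. Amer. Math. Soc. \textbf{32} (2019), 351--397.

\bibitem{Yu} H. Yu, \emph{Bernoulli convolutions with Garsia parameters in $(1,\sqrt2]$ have continuous density functions}, Proc. Amer. Math. Soc. \textbf{150} (2022), 4359--4368.

\end{thebibliography}

\end{document}
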